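\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\al{\pmb{\alpha}}
\def\z{\pmb{z}}
\def\bu{\pmb{u}}
\def\bv{\pmb{v}}
\def\bw{\pmb{w}}
\def\be{\pmb{e}}
\def\f{\pmb{f}}
\def\g{\mathfrak{g}}
\def\W{\mathfrak{W}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}
\title{On geometry of simultaneous approximation\\ to $n$ real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} For simultaneous approximation to $n\ge3$ numbers, we bound the ratio of the ordinary and the uniform exponent from below in terms of how long the best approximation vectors stay in subspaces of dimensions $3,\ldots,n$. The bound is explicit, and every value which it allows is attained. For $n=3$ it is the bound of Marnat and Moshchevitin. We also show that, for any periodic pattern of best approximations, the optimal bound for the ordinary exponent is determined by finitely many polynomial inequalities.

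{\bf AMS Subject Classification:} 11J13

{\bf Keywords:} Diophantine exponents, best approximations, heights of subspaces.

\section{Simultaneous approximation and the ratio of exponents}

Throughout the paper $n\ge3$, and $\al=(\alpha_1,\ldots,\alpha_n)$ always denotes a real vector such that $1,\alpha_1,\ldots,\alpha_n$ are linearly independent over $\mathbb Q$. Let $|\cdot|$ be the Euclidean norm, and let $\psi(Q)$ be the minimum of $|q\al-\pmb a|$ over integers $1\le q\le Q$ and $\pmb a\in\Z^n$. The \emph{ordinary} and the \emph{uniform} exponent of $\al$ are
$$
\omega(\al)=\limsup_{Q\to\infty}\frac{-\log\psi(Q)}{\log Q},\qquad
\hat\omega(\al)=\liminf_{Q\to\infty}\frac{-\log\psi(Q)}{\log Q}.
$$
One has $1/n\le\hat\omega\le1$, and $\hat\omega=1$ forces $\omega=\infty$. For $\hat\omega<1$, Marnat and Moshchevitin \cite{MM1} proved the optimal inequality
\begin{equation}\label{MM}
\omega/\hat\omega\ge G(\hat\omega),
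\end{equation}
where $G(\lambda)$ is the positive root of $g^{n-1}=\frac{\lambda}{1-\lambda}(g^{n-2}+\cdots+g+1)$. The cases of two and three numbers are due to Jarn\'{\i}k \cite{J} and Moshchevitin \cite{M}. The general case had been conjectured by Schmidt and Summerer \cite{SS}, and another proof was given by Nguyen, Po\"els and Roy \cite{NPR}.

For three numbers, Marnat and Moshchevitin \cite{MM2} refined \eqref{MM}. They introduced an invariant $k(\al)$, which measures how long the best approximation vectors stay in one three-dimensional subspace, and found the optimal bound for $\omega/\hat\omega$ in terms of $\hat\omega$ and $k$. We know of no such result for $n\ge4$.

Here we solve this problem in every dimension. There are now $n-2$ invariants $k_3,\ldots,k_n$, and we determine all possible values of $(\hat\omega,\omega,k_3,\ldots,k_n)$. Then we treat the finer problem in which the whole pattern of best approximations is prescribed. The statements are in Section \ref{res}.

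\section{Patterns of best approximation vectors in dimension $n$}

Let $\z_\nu=(q_\nu,\pmb a_\nu)\in\Z^{n+1}$ be the best approximation vectors of $\al$, and put $\xi_\nu=|q_\nu\al-\pmb a_\nu|$. Thus $q_\nu$ increases, $\xi_\nu$ decreases, and $\psi(Q)=\xi_\nu$ for $q_\nu\le Q<q_{\nu+1}$. It follows that
\begin{equation}\label{exps}
\hat\omega=\liminf\frac{-\log\xi_\nu}{\log q_{\nu+1}},\qquad
\omega=\limsup\frac{-\log\xi_\nu}{\log q_\nu},\qquad
\limsup\frac{\log q_{\nu+1}}{\log q_\nu}\le\frac{\omega}{\hat\omega}.
\end{equation}
The vectors $\z_\nu$ are pairwise independent, and a proper rational subspace contains only finitely many of them.

Put $V[a,\nu]=\langle\z_a,\ldots,\z_\nu\rangle_\R$. For large $\nu$, the subspaces $V[a,\nu]$ with $a\le\nu$ form a complete flag
$$
\langle\z_\nu\rangle_\R=F^1_\nu\subset F^2_\nu\subset\cdots\subset F^{n+1}_\nu=\R^{n+1},\qquad\dim F^j_\nu=j.
$$
We define the \emph{letter}
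$$
d_\nu=\min\{j:\ \z_{\nu+1}\in F^j_\nu\}\in\{2,\ldots,n+1\}.
$$
Then
\begin{equation}\label{flag}
F^j_{\nu+1}=F^j_\nu\quad(j\ge d_\nu),\qquad
F^{j+1}_{\nu+1}=F^j_\nu+\R\z_{\nu+1}\quad(j<d_\nu).
\end{equation}
In particular, the letter $n+1$ occurs infinitely often.

Deleting all letters $2$ from $(d_\nu)$ gives the \emph{word} $\W(\al)$. It depends only on the sequence of the planes $F^2_\nu$ with repetitions removed. We do not distinguish two words which agree after the removal of finite beginnings.

Fix $d$ with $3\le d\le n$. In $\W(\al)$, delete the letters smaller than $d$, write $A$ for the letter $d$, and write $B$ for the larger letters. Let
$$
k_d(\al)=\sup\{j:\ \underbrace{A\ldots A}_{j\text{ times}}B\ \text{occurs infinitely often}\}\in\{0,1,\ldots,\infty\}.
$$
So we look at the moments when $F^{d-1}_\nu$ changes, and count how many of them in a row leave $F^d_\nu$ fixed. For $n=3$ the letters $A$ and $B$ are the two patterns of \cite{MM2}, and $k_3(\al)=k(\al)$.

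\section{Parameters}

\subsection{The roots $\g_{d,k}$}

Let $1/n<\lambda<1$ and $g\ge G=G(\lambda)$. Put
$$
t=\frac{\lambda}{1-\lambda},\qquad\delta=1+t-g,\qquad c_j=t(g^{-1}+\cdots+g^{-j}),
$$
$$
\beta_j=\delta(1+g+\cdots+g^{j-1})=1-g^j(1-c_j),
$$
with $c_0=\beta_0=0$. The equation for $G$ reads $c_{n-1}=1$. Hence $1<G<1+t$, and for $g\ge G$ we have $c_j<1$ and $\beta_j<1$ when $j\le n-2$, while $c_{n-1}\le1$ and $\beta_{n-1}\le1$.

For $3\le d\le n$ define
\begin{equation}\label{T}
T_i=\frac{g^i}{1-c_{d-2}}\quad(i\le0),\qquad
T_i=1+t(T_{i-1}+\cdots+T_{i-d+2})\quad(i\ge1).
\end{equation}
The recurrence also holds for $i=0$, so induction gives
\begin{equation}\label{Tmon}
T_{i-1}<T_i\le gT_{i-1}\quad\text{for all }i.
\end{equation}
Finally, let
$$
\Phi_{d,k}(g)=\beta_{n+1-d}T_k=(1+t-g)(1+g+\cdots+g^{n-d})\,T_k.
$$

\begin{lemma}\label{roots}
For $k\ge0$ the function $\Phi_{d,k}$ is strictly decreasing on $[G,1+t]$, and takes the value $1$ at a unique point $\g_{d,k}=\g_{d,k}(\lambda)$ of this interval. We have
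$$
G=\g_{d,0}<\g_{d,1}<\g_{d,2}<\cdots<1+t.
$$
The limit $\g_{d,\infty}$ of this sequence is the root in $(G,1+t]$ of
$$
(1+t-g)(1+g+\cdots+g^{n-d})=\max\{0,\,1-(d-2)t\}.
$$
\end{lemma}

\begin{proof}
The $c_j$ with $j\ge1$ decrease with $g$. Hence so do all $T_i$ and $\beta_{n+1-d}$, and the latter vanishes at $g=1+t$. At $g=G$ we have
$$
1=c_{n-1}=c_{n+1-d}+g^{-(n+1-d)}c_{d-2},
$$
so $\beta_{n+1-d}=1-c_{d-2}=1/T_0$. By \eqref{T} and \eqref{Tmon}, $1/T_k$ strictly decreases to $\max\{0,1-(d-2)t\}$ as $k\to\infty$. The assertions follow.
\end{proof}

For $n=d=3$ we have $T_k=1+t+\cdots+t^{k-1}+t^kg/(g-t)$. Then $\Phi_{3,k}(g)=1$ is the quadratic equation of \cite{MM2}, and $\g_{3,k}$ is the root $\g_k$ of that paper. For every $n$,
$$
\g_{n,\infty}(\lambda)=\frac{\min\{1,(n-1)\lambda\}}{1-\lambda}.
$$

\subsection{Systems}

The following objects model the heights of the subspaces $V[a,\nu]$.

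Take a sequence of letters $d_\nu\in\{2,\ldots,n+1\}$, $\nu\ge\nu_0$, in which $n+1$ occurs infinitely often. Start from a set $I_{\nu_0}$ of $n$ integers with largest element $\nu_0-1$, and put
\begin{equation}\label{I}
I_{\nu+1}=(I_\nu\setminus\{D_\nu\})\cup\{\nu\},\qquad J_\nu=I_\nu\setminus\{\nu-1\},
\end{equation}
where $D_\nu$ is the $(d_\nu-1)$-th largest element of $I_\nu$. Let $\nu^*$ be the least $\mu\ge\nu$ with $J_\nu\cap I_\mu=\varnothing$. It is reached after at most $n-1$ letters $n+1$.

Given \emph{weights} $m_\nu(a)\ge0$ for $a\in I_\nu$, write
$$
y_{\nu-1}=m_\nu(\nu-1),\qquad\ell_\nu=\sum_{a\in J_\nu}m_\nu(a),\qquad x_\nu=\ell_\nu+y_{\nu-1}.
$$
The letters and the weights form a \emph{system} if the following conditions hold.

\medskip\noindent
({\bf i}) For $a\in I_\nu\cap I_{\nu+1}$ we have $m_{\nu+1}(a)\ge m_\nu(a)$, with equality if $a<D_\nu$.

\smallskip\noindent
({\bf ii}) For $\nu\le\mu$ we have $x_\nu\le x_\mu$ and $y_\nu\le y_\mu$. Moreover $y_\nu\to\infty$.

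\smallskip\noindent
({\bf iii}) For every $\nu$ and every non-decreasing map $\tau:J_\nu\to\{\nu,\nu+1,\ldots\}$,
$$
\sum_{a\in J_\nu,\ a\in I_{\tau(a)}}m_{\tau(a)}(a)+\sum_{a\in J_\nu,\ a\notin I_{\tau(a)}}y_{\nu-1}\ \ge\ \ell_\nu.
$$

\noindent
In ({\bf iii}) it suffices to take $\tau\le\nu^*$. We shall see that ({\bf i}) expresses Schmidt's inequality on heights and ({\bf iii}) expresses Minkowski's convex body theorem.

The word of a system is obtained by deleting the letters $2$. Its uniform and ordinary exponents are $\liminf y_\nu/x_{\nu+1}$ and $\limsup y_\nu/x_\nu$. A system is \emph{tame} if for some $C\ge1$ and all large $\nu$
\begin{equation}\label{tame}
\nu^{1/C}\le\log x_\nu\le\log x_{\nu^*}\le\nu^C.
\end{equation}

\section{Results}\label{res}

\begin{maintheorem}\label{Thm1}
Suppose that $1/n<\hat\omega(\al)<1$. Then
$$
\frac{\omega(\al)}{\hat\omega(\al)}\ \ge\ \max_{3\le d\le n}\ \g_{d,\,k_d(\al)}(\hat\omega(\al)).
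$$
\end{maintheorem}

By Lemma \ref{roots}, this is stronger than \eqref{MM} as soon as one $k_d(\al)$ is positive. The next theorem says that there is no other restriction.

\begin{maintheorem}\label{Thm2}
Let $1/n<\lambda<1$, let $k_3,\ldots,k_n\in\{0,1,\ldots,\infty\}$, and let $\max_d\g_{d,k_d}(\lambda)\le g\le\infty$. Then there exists $\al\in\R^n$ with
$$
\hat\omega(\al)=\lambda,\qquad\frac{\omega(\al)}{\hat\omega(\al)}=g,\qquad k_d(\al)=k_d\quad(3\le d\le n).
$$
If all $k_d$ are finite, $\W(\al)$ can be taken to be any word with these invariants which is a product of blocks
\begin{equation}\label{block}
\underbrace{d\ldots d}_{j\text{ times}}\ \underbrace{(n+1)\ldots(n+1)}_{s\text{ times}},\qquad3\le d\le n,\quad j\ge0,\quad s\ge n-2.
\end{equation}
\end{maintheorem}

\begin{remark}
For $n=3$, Theorem \ref{Thm1} is the main theorem of \cite{MM2}. Theorem \ref{Thm2} is proved there for $n=3$, finite $k$, $g=\g_{3,k}$ and the word with period $A\ldots AB$. The end points $\lambda=1/n$ and $\lambda=1$ are settled in Section \ref{com}.
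\end{remark}

For an arbitrary prescribed word we have no closed formula, but the problem can be reduced exactly to inequalities between the weights.

\begin{maintheorem}\label{Thm3}
Let $\W$ be an infinite word in the letters $3,\ldots,n+1$ in which $n+1$ occurs with bounded gaps, and let $1/n<\lambda<1$.

{\rm(a)} Let $\omega<\infty$. A vector $\al$ with $\W(\al)=\W$, $\hat\omega(\al)=\lambda$ and $\omega(\al)=\omega$ exists if and only if there is a system with this word and these exponents. This is always the case when $\omega/\lambda\ge1/(1-\lambda)$.

{\rm(b)} If $\W$ is periodic, then the optimal bound
$$
\Omega_\W(\lambda)=\inf\{\omega(\al):\ \W(\al)=\W,\ \hat\omega(\al)\ge\lambda\}
$$
is a semi-algebraic function of $\lambda$, effectively computable from the period.
\end{maintheorem}

Both existence results rest on the following statement.

\begin{prop}\label{real}
For every tame system there exists $\al$ with the same word and the same two exponents.
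\end{prop}

It plays the role which Roy's theorem \cite{R} has in parametric geometry of numbers. As was pointed out in \cite{MM2}, that theory does not seem to control the patterns, and we do not use it.

We prove Theorem \ref{Thm1} in Section \ref{S5}, Proposition \ref{real} in Sections \ref{S6} and \ref{S7}, and Theorems \ref{Thm2} and \ref{Thm3} in Sections \ref{S8} and \ref{S9}. The idea of applying Schmidt's inequality to spans of successive best approximations is taken from \cite{M,MM1,NPR,MM2}. The lattices $\Z^{n+1}/\Z\z_\nu$ in the construction are the Farey lattices used in \cite{Ch,BCC}. The averaging argument follows the classical proofs of the Minkowski--Hlawka theorem (see \cite{C}).

\section{Proof of Theorem 1}\label{S5}

For a rational subspace $U\subset\R^{n+1}$, let $h(U)\ge0$ be the logarithm of the covolume of $U\cap\Z^{n+1}$. Schmidt's inequality \cite[Ch.~I, Lemma 8A]{S} states that
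\begin{equation}\label{Sch}
h(U\cap U')+h(U+U')\le h(U)+h(U').
\end{equation}
We write $X\lesssim Y$ for $X\le Y+O(1)$, with a constant independent of the indices of the best approximations. These indices are assumed to be large. Put
$$
h^j_\nu=h(F^j_\nu),\qquad x_\nu=h^1_\nu=\log q_\nu+O(1),\qquad\ell_\nu=h^2_\nu.
$$
Since there are finitely many planes of bounded height, $\ell_\nu\to\infty$. The next lemma is standard.

\begin{lemma}\label{mink}
If a rational subspace $U$ contains some $\z_\mu$ with $\mu\ge\nu$, then
$$
h(U)\gtrsim x_\nu+(\dim U-1)\log\xi_{\nu-1}.
$$
Moreover $\ell_\nu=x_\nu+\log\xi_{\nu-1}+O(1)$, and $\ell_\nu\lesssim\ell_\mu$ for $\nu\le\mu$.
\end{lemma}

\begin{proof}
The cylinder $|q|\le q_\nu$, $|q\al-\pmb a|\le\xi_{\nu-1}$ has no non-zero integer point in its interior. Its section by $U$ contains the points $\pm(q_\nu/q_\mu)\z_\mu$ and the ball of radius $\xi_{\nu-1}$ in $U\cap\{q=0\}$. So the section has volume $\gg q_\nu\xi_{\nu-1}^{\dim U-1}$, and Minkowski's theorem gives the first claim. The others follow from it and from $|\z_{\nu-1}\wedge\z_\nu|\ll q_\nu\xi_{\nu-1}$.
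\end{proof}

By \eqref{flag} and \eqref{Sch}, applied to $F^j_\nu$ and $F^2_{\nu+1}$,
\begin{equation}\label{step}
h^{j+1}_{\nu+1}\le h^j_\nu+\ell_{\nu+1}-x_\nu\qquad(1\le j<d_\nu).
\end{equation}

In view of \eqref{MM}, it is enough to prove that $\omega/\hat\omega\ge\g_{d,k}(\hat\omega)$ for every finite $k$ with $1\le k\le k_d(\al)$. Suppose that this fails. By Lemma \ref{roots} and continuity, we can choose $g>\omega/\hat\omega$ and $\lambda\in(1/n,\hat\omega)$ so that
\begin{equation}\label{contra}
G(\lambda)<g<1+t,\qquad\Phi_{d,k}(g)>1.
\end{equation}
By \eqref{exps} and Lemma \ref{mink}, $(1+t)\ell_\mu\lesssim x_\mu$ and $(1+t)\ell_{\mu+1}\lesssim gx_\mu$. Therefore
\begin{equation}\label{conv}
x_\mu\gtrsim r\ell_\mu+s\ell_{\mu+1}\qquad\text{whenever }r,s\ge0,\ \ r+gs=1+t.
\end{equation}

\begin{lemma}\label{twoside}
For $0\le j\le n-2$ we have $h^{j+2}_\nu\lesssim(1-c_j)\ell_\nu$ and $h^{n+1-j}_\nu\gtrsim\beta_j\ell_\nu$.
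\end{lemma}

\begin{proof}
Both claims are trivial for $j=0$. Assume them for $j-1$.

Let $\mu<\nu$ be the last index with $d_\mu>j+2$. Since $(1-c_{j-1})+gc_j=1+t$, we get from \eqref{step} and \eqref{conv}
$$
h^{j+2}_\nu=h^{j+2}_{\mu+1}\lesssim(1-c_{j-1})\ell_\mu+\ell_{\mu+1}-x_\mu\lesssim(1-c_j)\ell_{\mu+1}\lesssim(1-c_j)\ell_\nu.
$$
Now let $\mu\ge\nu$ be the first index with $d_\mu>n+1-j$. Since $\beta_j+g(1-\beta_{j-1})=1+t$, we get in the same way
$$
h^{n+1-j}_\nu=h^{n+1-j}_\mu\gtrsim x_\mu-(1-\beta_{j-1})\ell_{\mu+1}\gtrsim\beta_j\ell_\mu\gtrsim\beta_j\ell_\nu.\qedhere
$$
\end{proof}

Take a subword of $k$ letters $A$, occurring at indices $\nu_1<\cdots<\nu_k$, and put $\nu_0=\nu_1-1$. Then $d_{\nu_i}=d$ for $i\ge1$, and the subspace $F^d_\nu$ is the same for all $\nu_0<\nu\le\nu_k+1$. Let $h$ be its logarithmic height.

\begin{lemma}\label{run}
For $0\le i\le k$, all $\nu>\nu_i$ and $0\le j\le d-2$,
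$$
\ell_\nu\gtrsim T_ih,\qquad\ell_\nu-h^{j+2}_\nu\gtrsim t(T_{i-1}+\cdots+T_{i-j})h.
$$
\end{lemma}

\begin{proof}
Let $i=0$. Lemma \ref{twoside} gives $h\lesssim(1-c_{d-2})\ell_{\nu_0+1}$, so $\ell_\nu\gtrsim T_0h$. It also gives
$$
\ell_\nu-h^{j+2}_\nu\gtrsim c_j\ell_\nu\gtrsim c_jT_0h=t(T_{-1}+\cdots+T_{-j})h.
$$

Let $i\ge1$ and assume the lemma for $i-1$. The second inequality is trivial for $j=0$. For $j\ge1$, let $\mu<\nu$ be the last index with $d_\mu\ge j+2$. Then $\mu\ge\nu_i>\nu_{i-1}$ and $h^{j+2}_\nu=h^{j+2}_{\mu+1}$. By \eqref{step} and \eqref{conv},
$$
\ell_\nu-h^{j+2}_\nu\gtrsim\ell_{\mu+1}-h^{j+2}_{\mu+1}\ge x_\mu-h^{j+1}_\mu\gtrsim t\ell_\mu+(\ell_\mu-h^{j+1}_\mu).
$$
The inductive assumption at $\mu$ now gives the second inequality. For $j=d-2$ and $\nu=\nu_i+1$ it says, by \eqref{T}, that $\ell_{\nu_i+1}\gtrsim T_ih$. This implies the first inequality.
\end{proof}

Lemmas \ref{twoside} and \ref{run} yield
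$$
h\gtrsim\beta_{n+1-d}\,\ell_{\nu_k+1}\gtrsim\Phi_{d,k}(g)\,h.
$$
The subword can be taken arbitrarily far, and then $h\to\infty$ by the first of these inequalities. This contradicts \eqref{contra}, and Theorem \ref{Thm1} is proved. \qed

\section{Construction of a chain of lattices}\label{S6}

We begin the proof of Proposition \ref{real}. Take a system satisfying \eqref{tame}, discard finitely many indices, and add $a^{C+2}$ to every weight $m_\nu(a)$. By \eqref{tame} the exponents do not change, and we still have $\log x_{\nu^*}\ll\nu^C$. Condition ({\bf i}) is preserved. For large $\nu$ we now have
\begin{equation}\label{gap}
x_{\nu+1}-x_\nu\ge\nu,\qquad y_\nu-y_{\nu-1}\ge\nu,
\end{equation}
and the two sides of ({\bf iii}) differ by at least $\nu^{C+1}$ whenever its second sum is non-empty.

For a primitive vector $\bv$ of a Euclidean lattice $\Lambda$, let $\Lambda/\bv$ be the orthogonal projection of $\Lambda$ along $\bv$. The \emph{minimum} of a lattice is the length of its shortest non-zero vector.

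Let $I$ be a finite set of integers and $(\be_a)$ the standard basis of $\R^I$. A lattice in $\R^I$ is \emph{triangular} with diagonal $\rho(a)>0$ if it has a basis
$$
\f_a\in\rho(a)\be_a+\langle\be_b:\ b>a\rangle_\R,\qquad a\in I.
$$
Equivalently, for each $a$ it meets $\langle\be_b:b\ge a\rangle_\R$ in a full lattice of covolume $\prod_{b\ge a}\rho(b)$.

\begin{lemma}\label{chain}
For all large $\nu$ there are triangular lattices $\Lambda_\nu\subset\R^{I_\nu}$ with diagonal
\begin{equation}\label{diag}
e^{-m_\nu(a)}\le\rho_\nu(a)\le2e^{-m_\nu(a)}
\end{equation}
and primitive vectors $\bv_\nu\in\Lambda_\nu\cap\R\be_{D_\nu}$ such that, with $\bw_\nu=\rho_\nu(\nu-1)\be_{\nu-1}$,

{\rm(a)} $\Lambda_\nu/\bv_\nu=\Lambda_{\nu+1}/\bw_{\nu+1}$;

{\rm(b)} the minimum of $\Lambda_\nu/\bw_\nu$ is at least $e^{\nu-y_{\nu-1}}$.
\end{lemma}

The proof occupies the rest of this section. We start from a diagonal lattice $\Lambda_N$ satisfying \eqref{diag}, with $N$ large, and construct the lattices at random, backwards in time.

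\subsection{The step from $\mu+1$ to $\mu$}

Let $D=D_\mu$ and $\Gamma=\Lambda_{\mu+1}/\bw_{\mu+1}$. This is a triangular lattice with index set $I_\mu\setminus\{D\}$. Let $(\f_a)$ be a triangular basis of it, chosen by a fixed rule.

For each index $a>D$ put $X_a=e^{-m_\mu(a)}/\rho_{\mu+1}(a)$. By ({\bf i}) we have $X_a\ge1/2$. Choose the integers $p_a$ independently and uniformly among the numbers in $[X_a,2X_a]$ which are prime or equal to $1$. By Chebyshev's estimates there are $\gg X_a/\log(4X_a)$ such numbers. Put $P_a=\prod_{b\ge a}p_b$ and $P=\prod_{b>D}p_b$.

Next choose a homomorphism $\chi:\Gamma\to\R/\Z$, with independent values on the basis:
\begin{itemize}
\item for $a>D$, $\chi(\f_a)=r_a/P_a$, where $r_a$ is uniform among the residues modulo $P_a$ prime to $p_a$;
\item for $a<D$, $\chi(\f_a)$ is uniform in $\R/\Z$.
\end{itemize}
Define
$$
\bv_\mu=Pe^{-m_\mu(D)}\be_D,\qquad
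\Lambda_\mu=\{\bu+s\bv_\mu:\ \bu\in\Gamma,\ s\in\R,\ s\equiv\chi(\bu)\bmod1\}.
$$
Then $\bv_\mu$ is primitive and (a) holds.

For $a>D$, descending induction on $a$ shows that
\begin{equation}\label{image}
\chi(\langle\f_b:b\ge a\rangle_\Z)=P_a^{-1}\Z/\Z.
\end{equation}
So the kernel of $\chi$ on this sublattice has index $P_a$. Comparing covolumes, we see that $\Lambda_\mu$ is triangular. Its diagonal is $p_a\rho_{\mu+1}(a)$ for $a>D$, it is $|\bv_\mu|/P$ for $a=D$, and it is $\rho_{\mu+1}(a)$ for $a<D$. Thus \eqref{diag} holds.

\subsection{Lifting one point}

Fix $\nu$ with $\nu^*\le N$, and put $J=J_\nu$, $y=y_{\nu-1}$, $R=e^{\nu-y}$. We write $\prec$ for an inequality valid up to a factor $\exp O(\nu^C)$, uniformly in $N$.

For $\nu\le\mu\le\nu^*$, let $M_\mu$ be the projection of $\Lambda_\mu$ to the coordinates in $J\cap I_\mu$. These are the smallest indices of $I_\mu$, so $M_\mu$ is a triangular lattice, and
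$$
\det M_\mu\asymp e^{-\sigma_\mu},\qquad\text{where}\quad\sigma_\mu=\sum_{a\in J\cap I_\mu}m_\mu(a).
$$
We have $M_\nu=\Lambda_\nu/\bw_\nu$ and $M_{\nu^*}=0$. If $D_\mu\notin J$, then $M_\mu=M_{\mu+1}$. Otherwise $M_{\mu+1}$ is obtained from $M_\mu$ by forgetting the coordinate $D_\mu$.

\begin{lemma}\label{lift}
Let $D=D_\mu\in J$. Fix $\Lambda_{\mu+1}$ and a point $\bu\in M_{\mu+1}$ of sup-norm at most $R$.

{\rm(1)} The expected number of points of $M_\mu$ over $\bu$ whose $D$-th coordinate lies in $[-R,R]\setminus\{0\}$ is $\prec\exp(\sigma_\mu-\sigma_{\mu+1}-y)$.

{\rm(2)} Let $\bu\ne0$, and let $a$ be the least index in its support. The probability that some point of $M_\mu$ over $\bu$ has $D$-th coordinate $0$ is zero if $a<D$. If $a>D$, it is
$$
\prec\exp\sum_{b\in J\cap I_\mu,\ b\ge a}(m_\mu(b)-m_{\mu+1}(b)).
$$
\end{lemma}

\begin{proof}
The point $\bu$ is the projection of a sum $\sum_{b\in J\cap I_{\mu+1}}u_b\f_b$ with $u_b\in\Z$. Put $P'=\prod_{b\ge\nu-1}p_b$. By \eqref{image}, the $D$-th coordinates of the points over $\bu$ form the set $s_0(\theta+\Z)$, where
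$$
s_0=\frac{|\bv_\mu|}{P'}=\frac{\det M_\mu}{\det M_{\mu+1}},\qquad\theta=P'\sum u_b\chi(\f_b).
$$
Fix the numbers $p_b$. If we drop the coprimality conditions on the $r_b$, then $\theta$ is the image of a Haar-distributed element under a homomorphism. So the true law of $\theta$ is at most $2^n$ times the Haar probability measure of a closed subgroup $H\subset\R/\Z$.

For this measure, the mean number of non-zero points of $s_0(\theta+\Z)$ in $[-R,R]$ is at most $2R/s_0$, whether $H$ is finite or not. This proves (1).

In (2) we have $u_a\ne0$, and we need the probability of $\theta=0$. If $a<D$, then $H=\R/\Z$. If $a>D$, then $H$ contains $u_aP'/P_a$, so
$$
\frac1{|H|}\le\prod_{b\in J\cap I_\mu,\ b\ge a}\frac{\gcd(u_a,p_b)}{p_b}.
$$
Since $|u_a|\le R/\rho_{\mu+1}(a)$, the integer $u_a$ has $O(x_{\nu^*})$ prime factors. Also $\log(4X_b)\ll x_{\nu^*}$. Hence the mean of $\gcd(u_a,p_b)/p_b$ is $\ll x_{\nu^*}^2/X_b$. The $p_b$ are independent and $X_b\asymp\exp(m_{\mu+1}(b)-m_\mu(b))$, so (2) follows.
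\end{proof}

\subsection{Counting short vectors}

Let $S\subset J$ be non-empty. Let $E_\mu$ be the expected number of points of $M_\mu$ with sup-norm at most $R$ and support exactly $S\cap I_\mu$. For $a\in J$, let $\tau(a)$ be the least $\mu\ge\nu$ such that $S\cap I_\mu$ has no element $\le a$. The map $\tau$ is non-decreasing, and $a\notin I_{\tau(a)}$ for $a\in S$.

Suppose that $a\notin I_{\tau(a)}$ for some $a\in J\setminus S$. Then $a=D_\mu$ with $\nu\le\mu<\tau(a)$, so $S\cap I_{\mu+1}$ has an element smaller than $D_\mu$. By Lemma \ref{lift}(2) we get $E_\mu=0$, and so $E_\nu=0$.

Now suppose that $a\in I_{\tau(a)}$ for all $a\in J\setminus S$. We show by descending induction that
\begin{equation}\label{E}
E_\mu\prec\exp\Big(\sigma_\mu-|S\cap I_\mu|\,y-\sum_{a\in(J\setminus S)\cap I_\mu}m_{\max(\mu,\tau(a))}(a)\Big).
\end{equation}
If $S\cap I_\mu=\varnothing$, both sides equal $1$. Otherwise let $a_0=\min(S\cap I_\mu)$, so that $\tau(a)\le\mu$ exactly when $a<a_0$. By ({\bf i}), when we pass from $\mu+1$ to $\mu$, a term of the last sum can change only if $D_\mu<a<a_0$. There are three cases.
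\begin{itemize}
\item If $D_\mu\notin J$, neither side changes.
\item If $D_\mu\in S$, the last sum does not change, and we apply Lemma \ref{lift}(1).
\item If $D_\mu\in J\setminus S$, then $\tau(D_\mu)\le\mu$ by our assumption, so $D_\mu<a_0$. Both at $\mu$ and at $\mu+1$, the terms with $a<a_0$ cancel against those of $\sigma$. What remains is the change given by Lemma \ref{lift}(2).
\end{itemize}
The last two cases occur at most $n-1$ times, so \eqref{E} is proved.

For $\mu=\nu$, the exponent in \eqref{E} is the right side of ({\bf iii}) minus its left side, hence at most $-\nu^{C+1}$. Summing over $S$, we see that (b) fails at $\nu$ with probability at most $\exp(-\nu^{C+1}+O(\nu^C))$.

So there is $\nu_1$, independent of $N$, such that some outcome satisfies (b) for all $\nu\ge\nu_1$ with $\nu^*\le N$. For fixed $\nu$ the pairs $(\Lambda_\nu,\bv_\nu)$ range over a compact set, and all the required properties are closed. A diagonal limit as $N\to\infty$ proves Lemma \ref{chain}. \qed

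\section{From the lattices to the vector $\al$}\label{S7}

An isomorphism of Euclidean lattices has \emph{distortion} at most $\kappa$ if it changes all lengths by factors in $[1/\kappa,\kappa]$. We use the following observation.

\medskip\noindent
$(*)$ \emph{If the minimum of $\Lambda/\bw$ is at least $K|\bw|$ with $K$ large, then $\Lambda$ is isomorphic to the orthogonal sum of $\Z\bw$ and $\Lambda/\bw$ with distortion $1+O(1/K)$, by a map which fixes $\bw$ and induces the identity on $\Lambda/\bw$.}

\medskip\noindent
Indeed, take a Minkowski-reduced basis $(\pmb b_i)$ of $\Lambda/\bw$, and lift it to vectors of $\Lambda$ whose components along $\bw$ are at most $|\bw|$. Then use $|\sum s_i\pmb b_i|\gg\sum|s_i||\pmb b_i|\ge K|\bw|\sum|s_i|$.

\subsection{The vectors $\z_\nu$}

Take $\nu_1$ large. Let $\mathcal L$ be the orthogonal sum of $\Lambda_{\nu_1}$ and $\Z\z_{\nu_1}$, where $|\z_{\nu_1}|=1/\det\Lambda_{\nu_1}$. We construct primitive vectors $\z_\nu\in\mathcal L$ and isomorphisms $\phi_\nu:\mathcal L/\z_\nu\to\Lambda_\nu$ of distortion $\kappa_\nu\le2$, starting from the identity. As $\det\mathcal L=1$, this implies $|\z_\nu|\asymp e^{x_\nu}$.

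The vectors $\z\in\mathcal L$ whose class is mapped to $\bv_\nu$ form a progression with difference $\z_\nu$. They lie at a distance $\Delta\asymp|\bv_\nu|$ from $\R\z_\nu$. By Lemma \ref{chain}(a) and \eqref{gap},
$$
\frac{\Delta}{|\bw_{\nu+1}|}\asymp\frac{\det\Lambda_\nu}{\det\Lambda_{\nu+1}}\gg e^\nu.
$$
The number $|\z_\nu|\Delta/|\bw_{\nu+1}|$ exceeds $\Delta$, so we can choose $\z_{\nu+1}$ in the progression with length within $|\z_\nu|$ of it. The pair $\z_\nu,\z_{\nu+1}$ extends to a basis of $\mathcal L$, and
\begin{equation}\label{dist}
{\rm dist}(\z_\nu,\R\z_{\nu+1})=\frac{|\z_\nu|\Delta}{|\z_{\nu+1}|}=(1+O(e^{-\nu}))|\bw_{\nu+1}|.
\end{equation}
The map $\phi_\nu$ induces an isomorphism
$$
(\mathcal L/\z_{\nu+1})/\z_\nu=(\mathcal L/\z_\nu)/\z_{\nu+1}\longrightarrow\Lambda_\nu/\bv_\nu=\Lambda_{\nu+1}/\bw_{\nu+1}
$$
of distortion at most $\kappa_\nu$. By Lemma \ref{chain}(b), both quotients have minimum $\gg e^\nu|\bw_{\nu+1}|$. Using \eqref{dist} and applying $(*)$ on both sides, we lift this map to $\phi_{\nu+1}$, with $\z_\nu\mapsto\bw_{\nu+1}$ and $\kappa_{\nu+1}\le\kappa_\nu(1+O(e^{-\nu}))$. For large $\nu_1$ all $\kappa_\nu$ stay below $2$.

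By induction on $\nu$, for $\nu_1\le a\le\nu$ the map $\phi_\nu$ sends the span of $\z_a,\ldots,\z_\nu$ onto $\langle\be_b:b\in I_\nu,\ b\ge a\rangle_\R$. It sends $\z_{\nu+1}$ to a non-zero multiple of $\be_{D_\nu}$. Hence, for large $\nu$, the letters of the sequence $(\z_\nu)$ are the prescribed $d_\nu$, and every tail of the sequence spans the whole space.

\subsection{The best approximations}

By \eqref{dist}, the angle between the lines $\R\z_\nu$ and $\R\z_{\nu+1}$ is $\asymp e^{-x_\nu-y_\nu}$. By \eqref{gap} these lines converge, and the distance from $\z_\nu$ to the limit line is $\asymp e^{-y_\nu}$.

Identify $\mathcal L$ with $\Z^{n+1}$, which changes lengths by bounded factors. An integer linear form which vanishes on the limit line vanishes on a tail of $(\z_\nu)$, so it is zero. Thus the line is spanned by a vector $(1,\al)$ with coordinates independent over $\mathbb Q$.

For $\z=(q,\pmb a)$ put $\xi(\z)=|q\al-\pmb a|$. After changing signs, $\z_\nu$ has first coordinate $q_\nu\asymp e^{x_\nu}$, and $\xi_\nu=\xi(\z_\nu)\asymp e^{-y_\nu}$. For any $\z$ with $0<q\le q_\nu$ we have
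\begin{equation}\label{near}
{\rm dist}(\z,\R\z_\nu)\ll\xi(\z)+\xi_\nu.
\end{equation}
The minimum of $\mathcal L/\z_\nu$ is $\gg\xi_{\nu-1}$, and $\xi_\nu=o(\xi_{\nu-1})$. So an integer point with $0<q\le q_\nu$ and $\xi(\z)\le\xi_\nu$ equals $\z_\nu$. Hence $\z_\nu$ is a best approximation for large $\nu$.

Let $\z$ be any other best approximation, with $q_\nu<q<q_{\nu+1}$. By \eqref{near}, its distance to $\R\z_{\nu+1}$ is $\ll\xi_\nu$. By Lemma \ref{chain}(b) at $\nu+1$, it lies in the plane of $\z_\nu$ and $\z_{\nu+1}$. So such vectors do not affect the word.

The integer lattice of this plane has covolume $\asymp q_{\nu+1}\xi_\nu$. The covolume is at most $|\z\wedge\z_\nu|\ll q\xi_\nu$, and at most $|\z\wedge\z_{\nu+1}|\ll q_{\nu+1}\xi(\z)$. Therefore $q\asymp q_{\nu+1}$ and $\xi(\z)\asymp\xi_\nu$. Now \eqref{exps} gives
$$
\hat\omega(\al)=\liminf y_\nu/x_{\nu+1},\qquad\omega(\al)=\limsup y_\nu/x_\nu.
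$$
Proposition \ref{real} is proved. \qed

\section{Proof of Theorem 2}\label{S8}

Let $(d_\nu)_{\nu\ge0}$ be a word in the letters $3,\ldots,n+1$ with infinitely many letters $n+1$, and let $G\le g<\infty$. Put $I_0=\{-n,\ldots,-1\}$ and $\ell_\nu=g^\nu$ for $\nu\le0$. Define
\begin{equation}\label{can}
y_{\nu-1}=t\ell_\nu,\qquad x_\nu=(1+t)\ell_\nu,\qquad
\ell_{\nu+1}=\begin{cases}g\ell_\nu,&d_\nu=n+1,\\ x_\nu-y_{D_\nu},&d_\nu\le n.\end{cases}
\end{equation}
Put $m_\nu(a)=y_a$ for $a\ne\min I_\nu$, and choose the remaining weight so that the sum is $x_\nu$. For $2\le j\le n$, let $h^j_\nu$ be the total weight of the $n+1-j$ smallest elements of $I_\nu$. Thus $h^2_\nu=\ell_\nu$ and $h^n_0=1-c_{n-2}>0$.

By induction $\ell_\nu$ is non-decreasing, because $y_{D_\nu}\le y_{\nu-1}$. So ({\bf ii}) holds. At a letter $d_\nu\le n$ the surviving weights do not change. At a letter $n+1$ only the weight of $\min I_{\nu+1}$ can change, and it grows by $h^n_\nu-\delta\ell_\nu$. So condition ({\bf i}) reads
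\begin{equation}\label{need}
h^n_\nu\ge\delta\ell_\nu\quad\text{whenever }d_\nu=n+1.
\end{equation}
It implies that all weights are positive. If $g\ge1+t$, then $\delta\le0$, and \eqref{need} holds by induction for every word.

\begin{lemma}\label{L7}
If \eqref{need} holds, then the weights satisfy {\rm({\bf iii})}, and so form a system.
\end{lemma}

\begin{proof}
If $a\notin I_{\tau(a)}$ for all $a\in J_\nu$, the left side of ({\bf iii}) is $(n-1)t\ell_\nu\ge\ell_\nu$. Otherwise let $a_0$ be the least element with $a_0\in I_{\tau(a_0)}$, and put $\mu=\tau(a_0)$. Since $\tau$ is non-decreasing, $a_0=\min I_\mu$.

Let $j=|J_\nu\setminus I_\mu|$. Each element of $J_\nu\setminus I_\mu$ contributes $y_{\nu-1}=t\ell_\nu$. Each $a\in J_\nu\cap I_\mu$ contributes at least $m_\mu(a)$. For $a>a_0$ this is because $\tau(a)\ge\mu$ and $m_\mu(a)=y_a\le y_{\nu-1}$. So the left side of ({\bf iii}) is at least $jt\ell_\nu+h^{j+2}_\mu$.

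Now $\ell_\mu-h^{j+2}_\mu$ is a sum of $j$ weights $y_a\le t\ell_\mu$. Hence
$$
h^{j+2}_\mu\ge\max\{0,1-jt\}\,\ell_\mu\ge(1-jt)\ell_\nu.\qedhere
$$
\end{proof}

\begin{lemma}\label{L8}
Let $G\le g<1+t$. Suppose that the word is a product of blocks \eqref{block}, each with $g\ge\g_{d,j}$. Then \eqref{need} holds, and $\ell_{\nu+1}\le g\ell_\nu$ for all $\nu$.
\end{lemma}

\begin{proof}
Call $\nu$ \emph{good} if $h^i_\nu\ge\beta_{n+1-i}\ell_\nu$ for $2\le i\le n$. For $i=n$ this is the inequality in \eqref{need}, and for $i=2$ it always holds. If $\nu$ is good and $d_\nu=n+1$, then for $2\le i\le n-1$
$$
h^{i+1}_{\nu+1}=h^i_\nu-\delta\ell_\nu\ge(\beta_{n+1-i}-\delta)\ell_\nu=\beta_{n-i}\ell_{\nu+1}.
$$
So $\nu+1$ is good. It remains to show that the index which follows the letters $d$ of a block is good.

Shift the indices so that these letters are $d_0,\ldots,d_{k-1}$, where $k\ge0$. They are preceded by $n-2$ letters $n+1$, or by the initial data. So the $n-1$ largest elements of $I_0$ are $-1,\ldots,-(n-1)$, and $\ell_{-i}=g^{-i}\ell_0$ for $0\le i\le n-2$. Hence
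$$
h^i_\nu=(1-c_{i-2})\ell_0\qquad(d\le i\le n,\ \ 0\le\nu\le k).
$$
Put $h=h^d_0$. For $0\le\nu\le k$ the $d-1$ largest elements of $I_\nu$ are $\nu-1,\ldots,\nu-d+1$, so
$$
\ell_\nu=h+t(\ell_{\nu-1}+\cdots+\ell_{\nu-d+2}).
$$
Thus $\ell_\nu=T_\nu h$, and \eqref{Tmon} gives $\ell_{\nu+1}\le g\ell_\nu$.

Let $\Delta_i=h^i_k-\beta_{n+1-i}\ell_k$. By Lemma \ref{roots}, $\Delta_d=(1-\Phi_{d,k}(g))h\ge0$. For $2\le i<d$,
$$
\Delta_i-\Delta_{i+1}=t\ell_{k-i+1}-\delta g^{n-i}\ell_k\ge g^{1-i}(t-\delta g^{n-1})\ell_k\ge0,
$$
because $t-\delta g^{n-1}=(g-1)g^{n-1}(1-c_{n-1})$. So $\Delta_i\ge0$ for $i\le d$.

Put $\Delta_{n+1}=(1-c_{n-1})\ell_0\ge0$. For $d\le i\le n$ the differences
$$
\Delta_i-\Delta_{i+1}=g^{1-i}(t\ell_0-\delta g^{n-1}\ell_k)
$$
all have the same sign. So $\Delta_i\ge\min\{\Delta_d,\Delta_{n+1}\}\ge0$, and $k$ is good.
\end{proof}

We can now prove Theorem \ref{Thm2}. If a word is prescribed, remove a finite beginning, so that all its blocks have $j\le k_d$. Otherwise take the product, over $i=1,2,\ldots$ and for each $i$ over $d=3,\ldots,n$, of the blocks \eqref{block} with $j=\min(i,k_d)$ and $s=n-2$. In both cases the word has the invariants $k_d$, and the gaps between the letters $n+1$ near the index $\nu$ are $O(\sqrt\nu)$.

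Let $g<\infty$. By Lemmas \ref{L7} and \ref{L8} and the remark after \eqref{need}, formulas \eqref{can} define a system. It satisfies $\ell_{\nu+1}\le g\ell_\nu$, with equality infinitely often. For $g\ge1+t$ this inequality is clear from \eqref{can}. Since $y_\nu=\lambda x_{\nu+1}$, the exponents of the system are $\lambda$ and $\lambda g$.

For $g=\infty$, take the initial data with $g=1+t$, and use the ratio $1+t+\nu$ in place of $g$ at the step $\nu$ of \eqref{can}. Then $\delta\le0$ at each step, so \eqref{need} holds. The proof of Lemma \ref{L7} is unchanged, and the exponents are $\lambda$ and $\infty$.

In all cases $\sqrt\nu\ll\log x_\nu\ll\nu^2$ and $\nu^*\ll\nu$. So the system is tame, and Proposition \ref{real} gives $\al$. \qed

\section{Proof of Theorem 3}\label{S9}

We speak of a \emph{weak system} if a bounded additive error is allowed in ({\bf iii}) and in the inequality $y_\nu\le y_\mu$ of ({\bf ii}).

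\begin{lemma}\label{L9}
Every $\al$ defines a weak system with the same word and exponents.
\end{lemma}

\begin{proof}
For large $\nu$ put
$$
I_\nu=\{a<\nu:\ \z_a\notin V[a+1,\nu]\},\qquad m_\nu(a)=h(V[a+1,\nu])-h(V[a,\nu]).
$$
We have $\z_{\nu+1}\in V[a,\nu]$ exactly when $a\le D_\nu$. This gives \eqref{I} and the equalities in ({\bf i}). The inequalities in ({\bf i}) are \eqref{Sch} for $V[a,\nu]$ and $V[a+1,\nu+1]$, where $a>D_\nu$.

The numbers $x_\nu=\log|\z_\nu|$ and $\ell_\nu$ are those of Section \ref{S5}, and $x_\nu$ is eventually increasing. By Lemma \ref{mink}, $y_\nu=-\log\xi_\nu+O(1)$. This gives ({\bf ii}) and the equality of the exponents. The weights are eventually positive, as $m_\nu(a)\ge y_a$.

To prove ({\bf iii}), let $a_1>\cdots>a_{n-1}$ be the elements of $J_\nu$. Put $\tau_i=\tau(a_i)$, $a_0=\nu-1$ and $\tau_0=\tau_1$. Let $V_i=V[a_i,\tau_i]$ and $Z_i=\{1\le l\le i:\ a_l\in I_{\tau_l}\}$. We construct rational subspaces $U_i$ of codimension $|Z_i|$ in $V_i$ such that
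$$
V[\nu-1,\tau_i]\subset U_i,\qquad h(U_i)\le h(V_i)+\sum_{l\in Z_i}m_{\tau_l}(a_l).
$$
Take $U_0=V_0$ and $U_i=U_{i-1}\cap V'$, where $V'=V[a_{i-1},\tau_i]$. Since $U_{i-1}+V'=V_{i-1}$, the subspace $U_i$ has codimension $|Z_{i-1}|$ in $V'$, and by \eqref{Sch}
$$
h(U_i)-h(V')\le h(U_{i-1})-h(V_{i-1}).
$$
No element of $I_{\tau_i}$ lies strictly between $a_i$ and $a_{i-1}$, so $V'=V[a_i+1,\tau_i]$. If $i\notin Z_i$, then $V'=V_i$. If $i\in Z_i$, then $V'$ is a hyperplane in $V_i$ and $h(V')=h(V_i)+m_{\tau_i}(a_i)$. This completes the inductive step.

Finally $V_{n-1}=\R^{n+1}$. With $Z=Z_{n-1}$, Lemma \ref{mink} for $U_{n-1}$ gives
$$
\sum_{l\in Z}m_{\tau_l}(a_l)\gtrsim x_\nu-(n-|Z|)y_{\nu-1}=\ell_\nu-(n-1-|Z|)y_{\nu-1}.\qedhere
$$
\end{proof}

\begin{lemma}\label{L10}
Suppose that a weak system satisfies
\begin{equation}\label{cons}
y_{\nu-1}\ge\lambda x_\nu\ \text{ for all }\nu,\qquad y_\nu\le\omega x_\nu\ \text{ whenever }d_\nu\ne2,
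\end{equation}
where $\omega<t$. If $\mu\ge\nu$ is the first index with $d_\mu=n+1$, then $x_{\mu+1}\le K(\lambda,\omega)x_\nu$. Moreover $x_{\nu^*}\gtrsim n\lambda x_\nu$, with no error term in the case of a system.
\end{lemma}

\begin{proof}
By ({\bf i}) we have $m_\mu(D_\mu)=m_\nu(D_\mu)\le x_\nu$, and
$$
x_\mu-x_\nu\le x_\mu-m_\mu(D_\mu)\le\ell_{\mu+1}\le y_\mu/t\le(\omega/t)x_\mu.
$$
As $x_{\mu+1}\le(\omega/\lambda)x_\mu$, the first claim follows. For the second, note that every $a\in I_{\nu^*}$ is at least $\nu-1$, so its weight is at least $y_a\gtrsim y_{\nu-1}$.
\end{proof}

Call the list of the weights $m_\nu(a)$, in decreasing order of $a$, the \emph{state} at $\nu$. A step with the letter $2$ raises the first entry of the state and keeps the others. We may therefore \emph{merge} successive steps of this kind, \emph{split} one of them into several, or \emph{insert} one which changes nothing, and then renumber.

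These operations preserve the word and conditions ({\bf i})--({\bf iii}). Indeed, merging only removes inequalities from ({\bf iii}). A new state repeats the weights on $J_\nu$ of its predecessor. So it adds no inequality at the earlier indices, and its own inequalities follow from those of the predecessor.

\begin{proof}[Proof of Theorem \ref{Thm3}(a)]
If $\omega\ge t$, then $g=\omega/\lambda\ge1+t$. Section \ref{S8} gives a tame system with word $\W$ and exponents $\lambda,\omega$, and Proposition \ref{real} gives $\al$.

Let $\omega<t$. By Lemma \ref{L9} and Proposition \ref{real}, it suffices to turn a weak system with these data into a tame system. Let $N(\nu)$ be the number of letters $n+1$ before $\nu$. Apply Lemma \ref{L10} to a tail, with slightly smaller $\lambda$ and slightly larger $\omega$. Since $n\lambda>1$, it gives $\log x_\nu\asymp N(\nu)$.

By merging, delete every state $\nu$ for which $d_{\nu-1}=d_\nu=2$ and $\lfloor\log^2x_{\nu-1}\rfloor=\lfloor\log^2x_{\nu+1}\rfloor$. Along a merged stretch, $\ell$ is constant and $x$ varies by a factor $1+o(1)$. So the exponents do not change.

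As the gaps in $\W$ are bounded, $O(N(\nu)+\log^2x_\nu)$ states remain before $\nu$. In the new numbering we thus have $\sqrt\nu\ll\log x_\nu\le\log x_{\nu^*}\ll\nu$.

Finally add $a^2$ to each $m_\nu(a)$. For large $\nu$ this absorbs the errors in ({\bf ii}), and in ({\bf iii}) when its second sum is non-empty. When that sum is empty, ({\bf iii}) follows from ({\bf i}). We obtain a tame system with the same word and exponents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}(b)]
By (a) we have $\Omega_\W(\lambda)\le t$. Fix $\omega<t$. Insert one letter $2$ after each letter of $\W$, and let $L$ be the period of the resulting sequence $(d_\nu)_{\nu\ge0}$. Let $\mathcal K$ be the set of systems with these letters which satisfy $x_0=1$ and \eqref{cons}, viewed as sequences of states.

The proof of Lemma \ref{L10} shows that each coordinate is bounded on $\mathcal K$, and that $y_\nu\to\infty$ follows from the other conditions. These conditions are closed and linear. So $\mathcal K$ is convex and compact in the product topology. We claim that the following are equivalent:
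\begin{enumerate}
\item[(1)] there is $\al$ with word $\W$, $\hat\omega(\al)\ge\lambda$ and $\omega(\al)\le\omega$;
\item[(2)] $\mathcal K$ contains a system in which, for some $\rho>1$ and all $\nu$, the state at $\nu+L$ is $\rho$ times the state at $\nu$.
\end{enumerate}

Assume (1). By merging and inserting, bring a tail of the weak system of $\al$ to the letters $(d_\nu)$. Shift it by $iL$ and divide by $x_{iL}$. By Lemma \ref{L10} these sequences have a limit point as $i\to\infty$, and it lies in $\mathcal K$. The shift by $L$ followed by division by $x_L$ is a continuous map of $\mathcal K$ to itself. By the Schauder--Tychonoff theorem it has a fixed point. This is (2), where $\rho>1$ because $y_\nu\to\infty$.

Assume (2). Split each step with the letter $2$ in the $i$-th period into $i$ equal steps. The new system is tame, since $\log x_\nu\asymp\sqrt\nu$ and $\nu^*\ll\nu$. Along a split step, $x_{\nu+1}/x_\nu=1+o(1)$, and $y_\nu/x_{\nu+1}=1-\ell_\nu/x_{\nu+1}$ is non-decreasing. So this ratio lies between $\lambda$ and $y_\mu/x_\mu\le\omega$, where $\mu$ is the next index with $d_\mu\ne2$. Proposition \ref{real} now gives (1).

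Statement (2) says that an explicit finite set of polynomial equations and inequalities in $\lambda$, $\omega$, $\rho$ and the $nL$ weights of one period can be solved for $\rho$ and the weights. The Tarski--Seidenberg theorem completes the proof.
\end{proof}

\section{Comments on the extremal cases}\label{com}

\begin{remark}
At the end points of the range of $\hat\omega$, the invariants $k_d$ impose no restriction. Take the product of blocks used in the proof of Theorem \ref{Thm2}.

If $\lambda=1/n$, then $t=1/(n-1)$ and $G=1$. For $g>1$ we have $\beta_{n+1-d}\le(n+1-d)t=1-(d-2)t\le1/T_k$, so $\Phi_{d,k}(g)\le1$. Hence the argument of Section \ref{S8} applies to every $g\in(1,\infty]$.

The weights $m_\nu(a)=\exp(a^{1/3})$ and $m_\nu(a)=\exp(a^2)$ also define tame systems with this word. Their exponents are $(1/n,1/n)$ and $(1,\infty)$. Together with Theorems \ref{Thm1} and \ref{Thm2}, this describes all values of $(\hat\omega,\omega,k_3,\ldots,k_n)$.
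\end{remark}

\begin{remark}
For $n=3$, Remark 3 in the arXiv version of \cite{MM2} states without proof that the bound of Theorem \ref{Thm1} is attained for every word. When $k$ is finite this follows from Theorem \ref{Thm2}, since every word is then a product of blocks \eqref{block}.

When $k=\infty$, a restriction on the word is needed. If $\omega/\hat\omega<1/(1-\hat\omega)$, then Lemmas \ref{L9} and \ref{L10} give $\log\log q_\nu\ll N(\nu)$, while $q_\nu\ge\nu$. So a word whose $i$-th letter $B$ stands beyond the position $\exp\exp(i^2)$ forces $\omega/\hat\omega\ge1/(1-\hat\omega)$. For $\hat\omega<1/2$ this exceeds $\g_{3,\infty}(\hat\omega)$.
\end{remark}

\end{document}
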